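\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Xs}{\mathcal{X}^{\ast}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On the Price of Limited Lookahead in Real Time Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless source is sent over a discrete memoryless channel with feedback by an encoder that sees $d$ source symbols into the future, and is reproduced without delay. Asnani and Weissman expressed the least average distortion $D(d)$ through an average cost optimality equation. We study how fast $D(d)$ approaches the Shannon limit $D(\infty)$ in the lossy regime.

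For a biased Bernoulli source, a binary symmetric channel and Hamming loss, we prove that $D(d)-D(\infty)$ is of exact order $1/d$, for all parameters in this regime. The upper bound holds for every finite source and every channel with positive transition probabilities. It uses the channel noise to remove the logarithmic redundancy of lossy compression.

For an arbitrary channel the gap is $O(\log d/d)$, and this is its exact order for erasure and noiseless channels. For a class of channels that includes all binary-input and all symmetric ones, we give a necessary and sufficient condition for the logarithm to be removable.
\end{abstract}

\section{Introduction}
\subsection{Motivation and Related Work}
An encoder observes a memoryless source $d$ symbols ahead of time and uses a memoryless channel with feedback once per source symbol. The decoder must reproduce each source symbol as soon as the corresponding channel output arrives. The least average distortion $D(d)$ decreases from that of symbol by symbol coding, at $d=0$, to the Shannon limit $D(\infty)$. Since $d$ measures a buffer, or equivalently a delay, one would like to know how much lookahead brings the system within a given distance of the limit.

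Asnani and Weissman \cite{AW} showed that a bounded solution of an average cost optimality equation determines $D(d)$, and that $D(\infty)$ is attained by separation. For a Bernoulli source and a binary symmetric channel they computed upper bounds on $D(1)$. Wood, Linder and Y\"uksel \cite{WLY} later established the optimality equation and the optimality of stationary codes for irreducible aperiodic Markov sources, and finite window approximations were studied in \cite{CAY}. These results treat one $d$ at a time, on a state space whose dimension is exponential in $d$, and do not give the dependence on $d$. The exponential convergence in \cite{Sahai}, which is quoted in \cite{AW}, concerns lossless transmission below capacity.

More is known for block codes, and a block code of length $n$ can be run with lookahead $2n$. Over a noisy channel, separation gives a gap $O(\sqrt{\log n/n})$ \cite{Pilc}. Without feedback, Kochman, Ordentlich and Polyanskiy \cite{KOP} proved a lower bound of order $n^{-1/2}$ for a binary problem with bandwidth expansion. Over a noiseless channel the redundancy is of order $\log n/n$ \cite{Pilc}, \cite{ZYW}; see \cite{Fan} for a recent refinement and \cite{SW} for the analogous term in channel simulation. For special matched pairs the gap vanishes \cite{GRV}.

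The closest earlier result is due to Kostina, Polyanskiy and Verd\'u \cite{KPV}. They obtained redundancy $O(\log n/n)$ over any discrete memoryless channel with feedback, when only the \emph{average} transmission time is constrained. The present problem has a hard deadline for every symbol. Converses for block codes do not apply to it either, since a real time code need not have blocks. We know of no earlier lower bound on the order of $D(d)-D(\infty)$ in the lossy regime.

\subsection{Contributions and Organization of the Paper}
We determine the order of the gap in the example of \cite{AW}. For a Bernoulli$(p)$ source with $p\ne1/2$, a binary symmetric channel with crossover probability $\delta\in(0,1/2)$ and Hamming loss, whenever $D(\infty)>0$,
\[
\frac{c}{d}\le D(d)-D(\infty)\le\frac{K}{d}\qquad\text{for all }d\ge1,
\]
where $c,K>0$ depend only on $p$ and $\delta$. The upper bound holds for general sources and a large class of channels. It is smaller by a factor $\log d$ than the bound of \cite{KPV}, in spite of the hard deadline. Over an erasure channel of the same capacity the gap is of exact order $\log d/d$, so the improvement really comes from the noise.

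The code lets the noise observed so far influence the choice of the source codeword. It also uses several known devices: the threshold decoder of \cite{PPV}, \cite{KPV}; an alarm codeword that reports decoding errors \cite{Kud}, \cite{BNZ}; sparse pulse position signalling, as in covert communication \cite{BGT}, \cite{BG}; and buffer control by small changes of rate, in the spirit of \cite{BerryGallager}.

Section \ref{problem} describes the model and Section \ref{prelim} collects preliminaries. Section \ref{upper} proves the upper bounds. Section \ref{log} identifies channels for which the logarithm is necessary, and Section \ref{binary} treats the binary example. Section \ref{summary} summarizes the results and Section \ref{conclusion} concludes. Two proofs are deferred to the appendices.

\section{Problem Formulation}\label{problem}
All alphabets are finite and logarithms are natural. We write $U^t=(U_1,\dots,U_t)$, and $(s,t]$ for an interval of integers. Relative entropy is $\KL(\cdot\|\cdot)$. A channel use is called a \emph{slot}. The system is that of \cite{AW} with complete memory.
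\begin{itemize}
\item \textit{Source}: $U_1,U_2,\ldots$ are i.i.d.\ with a law $P$ of full support.
\item \textit{Encoder}: $X_t=x_t(U^{t+d},Y^{t-1})$, for deterministic maps $x_t$.
\item \textit{Channel}: given the source and the past, $Y_t$ has law $W_{X_t}$, where $W_x=W(\cdot|x)$.
\item \textit{Decoder}: $\hat U_t$ is a function of $Y^t$.
\end{itemize}
For a finite distortion function $\Lambda\ge0$, let
\[
D(d)=\inf\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\E\Lambda(U_t,\hat U_t),
\]
where the infimum is over all codes. Let $C$ be the capacity and $R(\cdot)$ the rate distortion function. We work throughout in the \emph{lossy regime}
\begin{equation}\label{regime}
0<C<R\Big(\E\min_{\hat u}\Lambda(U,\hat u)\Big),
\end{equation}
which for Hamming loss reads $0<C<H(U)$. Then $D(\infty)$ is the solution of $R(D)=C$. Our object is the gap
\[
\Delta(d)=D(d)-D(\infty).
\]

We discard outputs that no input can produce. The capacity achieving output law $P_Y$ is then unique and positive, and $\KL(W_x\|P_Y)\le C$ for all $x$. Let $\Xs$ be the set of inputs for which equality holds. It contains the support of every capacity achieving input law \cite[Sec.~4.5]{Gallager}.

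\begin{definition}[Domination]
An input $x$ \emph{dominates} an input $x'$ if $W_x\ne W_{x'}$ and $\supp W_{x'}\subseteq\supp W_x$.
\end{definition}

Positive constants $c,K$, and those implied by $O(\cdot)$, depend only on $(P,W,\Lambda)$ unless stated otherwise. They may change from line to line.

\section{Tilted Information: Background and Preliminaries}\label{prelim}
We use the standard description of the optimal test channel \cite[Thm.~9.4.1]{Gallager}, \cite{Csiszar}. Under (\ref{regime}) there are $\lambda\in(0,\infty)$, a law $q$ on the reproduction alphabet and a function $\jmath$ such that
\[
\iota(u,\hat u)=\jmath(u)-\lambda\Lambda(u,\hat u)
\]
satisfies, for all $u$ and $\hat u$ respectively,
\begin{equation}\label{tilt}
\sum_{\hat u}q(\hat u)e^{\iota(u,\hat u)}=1,\qquad \sum_uP(u)e^{\iota(u,\hat u)}\le1,
\end{equation}
and $\E\jmath(U)=C+\lambda D(\infty)$. The test channel $V(\hat u|u)=q(\hat u)e^{\iota(u,\hat u)}$ is optimal, and $\iota$ has mean $C$ under $P(u)V(\hat u|u)$.

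Let $Q(\cdot|\hat u)$ be the probability law proportional to $P(\cdot)e^{\iota(\cdot,\hat u)}$. It has full support, and $Q(u|\hat u)\ge P(u)e^{\iota(u,\hat u)}$. For a code and a horizon $N$, define
\begin{align*}
\varepsilon_N&=\lambda\Big(\frac1N\sum_{i=1}^N\E\Lambda(U_i,\hat U_i)-D(\infty)\Big),\\
\kappa_i&=\E[-\log Q(U_i|\hat U_i)]-H(U_i|U^{i-1},Y^N),\\
\nu_t&=C-\E\,\KL(W_{X_t}\|P_Y).
\end{align*}

\begin{lemma}\label{account}
The numbers $\kappa_i,\nu_t$ are nonnegative, and
\[
\sum_{i=1}^N\E\iota(U_i,\hat U_i)=N(C-\varepsilon_N),\qquad \sum_{i=1}^N\kappa_i+\sum_{t=1}^N\nu_t\le N\varepsilon_N .
\]
\end{lemma}
\begin{proof}
Since $\hat U_i$ is a function of $Y^N$, $\kappa_i$ is a conditional relative entropy. The bound $\nu_t\ge0$ and the identity follow from the definitions. The lower bound on $Q$ gives $\sum_i\kappa_i\le I(U^N;Y^N)-N(C-\varepsilon_N)$. Finally,
\[
I(U^N;Y^N)\le\sum_t\big[H(Y_t|Y^{t-1})-H(Y_t|X_t)\big]\le\sum_t\E\,\KL(W_{X_t}\|P_Y)=NC-\sum_t\nu_t.\qedhere
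\]
\end{proof}

\section{Real Time Coding with Feedback: Upper Bounds}\label{upper}
\begin{theorem}\label{thmupper}
In the regime (\ref{regime}), $\Delta(d)=O(\log d/d)$. Suppose moreover that, for some capacity achieving input law $P_X$, an input $x$ with $P_X(x)>0$ dominates an input $x'\in\Xs$. Then $\Delta(d)=O(1/d)$. This is the case whenever all entries of $W$ are positive.
\end{theorem}

The last assertion holds because $C>0$ forces the support of $P_X$ to contain two inputs with different rows. For the rest, put $n=\lfloor d/5\rfloor$ and assume that $n$ is large. We use random codebooks known to both terminals, and fix them at the end. Let
\[
i(x,y)=\log\frac{W(y|x)}{P_Y(y)},\qquad i_{\max}=\max\{|i(x,y)|:W(y|x)>0\}.
\]

\subsection{Describing a Source Block}\label{describe}
Extend $\iota$ additively to words of length $n$. In a random codebook of $e^h$ words, the expected number of words with $\iota(u,\hat u)\ge h$ is typically at most of order $n^{-1/2}$. This is the origin of the usual $\frac12\log n$ redundancy. We give the encoder about $\sqrt n$ opportunities to find a word, and the decoder is not told which one was used.

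Let $\mu(u)$ and $\sigma^2(u)$ be the mean and variance of $\iota(u,\cdot)$ under $V^n(\cdot|u)$. For $U\sim P^n$ we have $\E\mu(U)=nC$ and $\E\sigma^2(U)=n\bar\sigma^2$. Here $\bar\sigma^2>0$, since otherwise (\ref{tilt}) would force $\iota=0$ on the support of $q$, and so $C=0$. Call $u$ \emph{regular} if $|\mu(u)-nC|\le nC/2$ and $\sigma^2(u)\ge n\bar\sigma^2/2$.

The encoder is given a block $u$ and a \emph{steering value} $A\in\{-\bar A,\bar A\}$, where $\bar A$ is a constant. It is also given some \emph{special slots}, in which it is due to send $x$ but may send $x'$ instead. On $\supp W_x$ put
\[
\rho(y)=\frac{W(y|x')}{W(y|x)},\qquad \rho_{\max}=\max_y\rho(y),\qquad\vartheta=\KL(W_{x'}\|W_x)>0 .
\]
\begin{itemize}
\item \textit{Stages}: Let $\epsilon_0^2=P_X(x)C/(3i_{\max})$. There are stages $k=1,\dots,\lceil\frac14\log_2n\rceil$. Stage $k$ has $r=\lfloor\epsilon_02^{-k}\sqrt n\rfloor$ rounds of $r$ special slots each, so at most $\epsilon_0^2n/3$ special slots are needed in all. Within a stage, let $\rho_{s,l}$ be the value of $\rho$ at the output of slot $l$ of round $s$, and put $\bar\rho_s=\frac1r\sum_l\rho_{s,l}$ and $z_s=\bar\rho_1\cdots\bar\rho_s$. For a \emph{label} $a\in\{1,\dots,r\}^r$ put
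\[
G_s(a)=\sum_{s'\le s}\log\rho_{s',a_{s'}},\qquad \pi(a)=\frac{r^{-r}e^{G_r(a)}}{z_r}.
\]
Thus $\pi$ is a product probability law on labels. If $z_r=0$, take $\pi$ uniform.

\item \textit{Codebooks}: Put $w=\vartheta r/2$. The \emph{levels} of stage $k$ are the numbers $h\in nC+w\mathbb Z$ with $|h-nC|\le0.6\,nC$. For each level and label, draw $M=\lceil 2^ke^{h+B_0}r^{-r}\rceil$ independent words from $q^n$. Here $B_0\ge0$ is a constant.

\item \textit{Messages}: A message $\omega=(k,h,a,m)$, with $m\le M$, names one word. Its \emph{length} is
\begin{equation}\label{length}
\ell(\omega)=\log\big(3\cdot2^k(1+|h-nC|/w)^2\big)+\log M-\log\pi(a).
\end{equation}
The lengths depend on the outputs of the special slots. They satisfy
\begin{equation}\label{kraft}
\sum_\omega e^{-\ell(\omega)}\le1,\qquad \ell(\omega)\ge nC/3,
\end{equation}
the second because $r\log r=o(n)$.

\item \textit{Encoding}: In stage $k$, consider the windows $(h-w,h]$ that meet $\mu(u)+A\sqrt n+[0,\sqrt n]$. The encoder selects the one most likely to contain $\iota(u,\cdot)$ under $V^n(\cdot|u)$. The \emph{candidates} are the words $\hat u$ of that level with $\iota(u,\hat u)$ in the window. After $s=0,1,\dots,r$ rounds, the encoder looks for a candidate, with label $a$, such that
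\begin{equation}\label{lock}
\iota(u,\hat u)+G_s(a)\ge h.
\end{equation}
The first time one exists, the encoder \emph{locks} on it. It then sends $x'$ in slot $a_{s'}$ of each remaining round $s'$ of that stage. In every other special slot it sends $x$. If a stage ends without a lock, the search moves to the next stage.
\end{itemize}
If the lock occurs after round $s$, put $F=G_r(a)-G_s(a)$. This is the sum of $\log\rho$ over the slots in which $x'$ was sent. The procedure \emph{fails} if $u$ is not regular, if no lock occurs, or if $\bar\rho_s<1/2$ in some round.

\begin{lemma}\label{description}
There is a constant $K_1$ with the following property. For every $\bar A$ one can choose $B_0$ so that, for large $n$ and either value of $A$, the procedure applied to $U\sim P^n$ fails with probability $O(n^{-3})$. If it does not fail, the chosen word $\hat U$ and the length $\ell$ of its message satisfy
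\begin{align}
\ell+F&\le\iota(U,\hat U)+\Xi,\label{cost}\\
|\ell-\mu(U)-A\sqrt n|+|F|&\le K_1\sqrt n,\label{steer}
\end{align}
where $\Xi\ge0$ and $\E\,\Xi=O(1)$.

For an arbitrary channel there is a procedure without special slots, with $F=0$ and lengths satisfying (\ref{kraft}), that has the same properties except that $\E\,\Xi=O(\log n)$. The implied constants may depend on $\bar A$, but $K_1$ does not.
\end{lemma}
The proof is in Appendix \ref{appA}. We fix $\bar A=2K_1+4$.

\subsection{Sending the Descriptions}
We code in frames of $N=n(n+3)$ symbols. For $1\le b\le n$, source block $b$ occupies the positions $((b+2)n,(b+3)n]$ and is described by a message $\omega_b$. The first $3n$ positions are reproduced arbitrarily. Let $\omega_0$ and $\omega_{n+1}$ be known dummy messages of length $nC$. \emph{Session} $b$ conveys $\omega_b$, and for $b<n$ it also produces $\omega_{b+1}$. Put $L=\lceil\log^2n\rceil$ and $n_1=\lfloor nC/(3i_{\max})\rfloor$.

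In each session, every possible message $\omega$ has an infinite codeword with i.i.d.\ $P_X$ symbols. The encoder sends the successive symbols of the codeword of $\omega_b$, except as prescribed in Section \ref{describe}. The special slots are the earliest ones, among slots $L+1,\dots,n_1$ of the session, in which this codeword has the symbol $x$. The \emph{score} $S(\omega)$ is the sum, over the slots of the session so far, of $i(\cdot,\cdot)$ evaluated at the codeword symbol of $\omega$ and the output.

A session ends through attempts $g=1,2,\ldots$, each with two parts.
\begin{enumerate}
\item \textit{Tentative decision}: The session continues, possibly for no further slots, until some message has $S(\omega)\ge\ell(\omega)+g$. The first such message in a fixed order is the tentative decision. The encoder knows it through feedback.
\item \textit{Check}: A fresh i.i.d.\ $P_X$ \emph{alarm word} and a fresh codebook for session $b+1$ are drawn. If the tentative decision is right, the encoder starts sending the codeword of $\omega_{b+1}$. Otherwise it sends the alarm word. The alarm sounds when the score of the alarm word on these slots reaches $g$. If this happens within $L$ slots, the check slots are discarded and attempt $g+1$ begins. If not, the decision is final, and the $L$ check slots become the first $L$ slots of session $b+1$.
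\end{enumerate}
By (\ref{kraft}), no decision occurs in the first $n_1$ slots of a session, so $\omega_{b+1}$ is ready in time. Once the decoder knows $\omega_b$, it knows the special slots, and hence the lengths for session $b+1$.

Let $t_b$ be the time just before the first slot of session $b$, with $t_0=0$. Block $b+1$ is described with the steering value
\[
A_{b+1}=-\bar A\ \text{ if }t_b>bn,\qquad A_{b+1}=\bar A\ \text{ otherwise.}
\]
We declare a \emph{breakdown} in any of the following cases.
\begin{itemize}
\item[B1] There are too few special slots, or the description of a block fails.
\item[B2] A wrong decision becomes final, or a session needs more than $4\log n$ attempts.
\item[B3] $|t_b-bn|>n/2$ for some $b\le n+1$.
\end{itemize}
After a breakdown, or once $\omega_n$ is final, the encoder repeats a fixed letter of $\supp P_X$. The decoder outputs an arbitrary letter when it has no final decision for the current position.

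The encoder learns $t_b$ before it uses block $b+1$. In the absence of a breakdown, it therefore uses that block only after time $bn-n/2$, so a lookahead of $5n\le d$ suffices. Also $\omega_b$ is final by time $t_{b+1}+L\le(b+2)n$, before it is needed.

For the analysis, let the protocol run past time $N$ if necessary. Put $\J(s,t)=\sum_{s<\tau\le t}i(X_\tau,Y_\tau)$. All inputs lie in $\Xs$, so $\J(0,t)-Ct$ is a martingale with bounded increments. Let $g_b$ be the number of attempts of session $b$ and $v_b$ the number of slots they discard. Let $\ell_b,F_b,\Xi_b$ be the quantities of Lemma \ref{description} for block $b$, with $\ell_0=nC$ and $F_{n+1}=0$. Quantities belonging to steps that are never reached are set to zero.

\begin{lemma}\label{session}
For each $b\le n$, $\E[g_b+v_b]=O(1)$, and B2 occurs in session $b$ with probability $O(n^{-4})$. If the session ends without a breakdown, then
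\begin{equation}\label{sessioneq}
|\J(t_b,t_{b+1})-\ell_b-F_{b+1}|\le g_b+i_{\max}(1+v_b)=O(\log^3n).
\end{equation}
\end{lemma}
\begin{proof}
Condition on the session being reached. The codeword of a message $\omega\ne\omega_b$ is independent of the lengths, and of the sequence of outputs in the slots of the session. Since $\sum_xP_X(x)e^{i(x,y)}=1$ for every $y$, the process $e^{S(\omega)}$ is a nonnegative martingale of mean one. By Ville's inequality and (\ref{kraft}), attempt $g$ gives a wrong decision with probability at most $e^{-g}$.

Let $\tau_g$ be the time at which the score of a transmitted alarm word reaches $g$. That score is a random walk with drift $C$ and bounded steps. Hence $\E\tau_g\le(g+i_{\max})/C$, and $\Pr(\tau_g>L)\le e^{-cL}$ for $g\le4\log n$.

If the tentative decision is right, the check outputs are i.i.d.\ $P_Y$ and independent of the alarm word. By a change of measure, a false alarm in check slot $t$ has probability at most $e^{-g}\Pr(\tau_g=t)$. Thus attempt $g$ ends in an alarm with probability at most $2e^{-g}$, and discards at most $2e^{-g}(g+i_{\max})/C$ slots on average. This proves the first two claims.

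When the session ends, $\ell_b\le S(\omega_b)\le\ell_b+g_b+i_{\max}$, because the score was below $\ell_b+g_b$ before the last slot. Since $i(x',y)=i(x,y)+\log\rho(y)$, the slots of the session contribute $S(\omega_b)+F_{b+1}$ to $\J(t_b,t_{b+1})$. Each discarded slot contributes at most $i_{\max}$ in absolute value, and $v_b\le4L\log n$.
\end{proof}

\begin{lemma}\label{timing}
A breakdown occurs with probability $O(1/n)$.
\end{lemma}
The proof is in Appendix \ref{appB}.

\subsection{Proof of Theorem \ref{thmupper}}
Suppose that there is no breakdown. Then $t_{n+1}=N-O(n)$. Summing (\ref{sessioneq}) over $b=0,\dots,n$ and using (\ref{cost}) gives
\[
\J(0,N)\le\sum_{t=1}^N\iota(U_t,\hat U_t)+\sum_{b=1}^n\Xi_b+K\sum_{b=0}^n(g_b+v_b)+O(n).
\]
If there is a breakdown, the same inequality holds with an additional $O(N)$. Take expectations, and use $\E\J(0,N)=NC$ and Lemmas \ref{account}, \ref{session} and \ref{timing}. We obtain
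\[
N\varepsilon_N\le\sum_{b=1}^n\E\,\Xi_b+O(n).
\]
Since $N\ge n^2$, Lemma \ref{description} gives $\varepsilon_N=O(1/n)$ under the domination hypothesis, and $\varepsilon_N=O(\log n/n)$ in general. Fix a realization of the codebooks that does at least as well as the average, and use it in every frame. \qed

\section{When the Logarithm Is Needed: Channels without Domination}\label{log}
\begin{theorem}\label{thmlog}
Assume (\ref{regime}), and suppose that no input in $\Xs$ dominates another input in $\Xs$. Then $\Delta(d)\ge c\log d/d$ for all large $d$.
\end{theorem}

A good code must give nearby source words likelihoods that are different but nonzero. Without domination, the channel can hardly do so. We make this precise by a recurrence argument in the manner of Poincar\'e.

\begin{proof}
Fix a code and take $N=(B+2)d$ with $B$ large. We may assume that $\varepsilon_N\le\log d/d$. Put $\cI_b=(bd,(b+1)d]$. The $o(1)$ terms below tend to zero as $d\to\infty$, uniformly in the code and in $b$.

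\textit{Step 1: Localization.} For $1\le b\le B$, write $U=U_{\cI_b}$, $Z=(U^{bd},U_{\cI_{b+1}})$ and $Y=Y^{(b+1)d}$. Let $\bP$ be the law of $(Z,U,Y)$. Let $\bQ$ have the same $(Z,Y)$ marginal, with $U$ conditionally distributed as $\prod_{i\in\cI_b}Q(\cdot|\hat U_i)$. Then
\begin{equation}\label{local}
\Phi_b:=\KL(\bP\|\bQ)=\sum_{i\in\cI_b}\E[-\log Q(U_i|\hat U_i)]-H(U|Z,Y)\le\sum_{i\in\cI_b\cup\cI_{b+1}}\kappa_i .
\end{equation}
For the inequality, use
\[
H(U_{\cI_b\cup\cI_{b+1}}|U^{bd},Y^N)\le H(U|Z,Y)+\sum_{i\in\cI_{b+1}}\E[-\log Q(U_i|\hat U_i)].
\]

The inputs that produce $Y$ are functions of $(Z,U)$ and earlier outputs. So $\bP(y|z,u)$ is a product of entries of $W$, and only the slots in $\cI_{b-1}\cup\cI_b$ depend on $u$. Let $e(z,u,y)$ count those slots whose input is outside $\Xs$. The log likelihood ratio of $\bP$ to $\bQ$ is
\[
f(z,u,y)=\log\frac{\bP(y|z,u)}{\bP(y|z)}-\Psi(u,y),\qquad \Psi(u,y)=\sum_{i\in\cI_b}\log\frac{Q(u_i|\hat u_i)}{P(u_i)}.
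\]
Call a letter $\hat u$ \emph{active} if $Q(\cdot|\hat u)\ne P$, and let $k(y)$ count the active $\hat u_i$ with $i\in\cI_b$. Put $c_0=C/(4\max\iota)$ and $\theta=\frac1{16}\log d$, and define
\[
\mathcal E_b=\{k\ge c_0d,\ e\le\log^2d\},\qquad\mathcal A=\mathcal E_b\cap\{|f|\le\theta\}.
\]
Steps 2 and 3 show that $\bP(\mathcal A)=o(1)$.

\textit{Step 2: Most of $\mathcal A$ is recurrent.} Let $U^{(0)}=U$. Obtain $U^{(j)}$ from $U^{(j-1)}$ by redrawing each coordinate from $P$ with probability $\zeta=d^{-7/8}$, using fresh randomness. Put $M=\lceil d^{1/8}\rceil$ and
\[
\mathcal A_j=\{(Z,U^{(j)},Y)\in\mathcal A\},\qquad\mathcal R_j=\mathcal A_j\setminus(\mathcal A_{j+1}\cup\dots\cup\mathcal A_{j+M}).
\]
Under $\bQ$, given $(Z,Y)$, the coordinates of $U^{(j)}$ are independent with laws $(1-\zeta_j)Q(\cdot|\hat U_i)+\zeta_jP$, where $\zeta_j=1-(1-\zeta)^j$. For $j\le M$, the law of $(Z,U^{(j)},Y)$ is therefore within relative entropy $O(d\zeta_j^2)$ of $\bQ$, and so within total variation $O(d^{-1/4})$. By the Markov property, $\bQ(\mathcal R_j)\ge\bQ(\mathcal R_0)-O(d^{-1/4})$.

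The events $\mathcal R_0,\dots,\mathcal R_M$ are disjoint, so $\bQ(\mathcal R_0)=O(d^{-1/8})$. As $f\le\theta$ on $\mathcal A$, we get $\bP(\mathcal R_0)=O(d^{-1/16})$.

\textit{Step 3: Returns are unlikely.} Fix $1\le j\le M$. Under $\bQ$, given $(Z,Y)$ with $k\ge c_0d$, the difference $\Psi(U,Y)-\Psi(U^{(j)},Y)$ is a sum of independent bounded terms. Its variance is $O(\zeta_jd)$ and its mean is
\[
\zeta_j\sum_{i\in\cI_b}\big[\KL(Q(\cdot|\hat U_i)\|P)+\KL(P\|Q(\cdot|\hat U_i))\big]\ge c\,\zeta_jd .
\]
Since $\zeta_jd\ge d^{1/8}$, Bernstein's inequality shows that the difference is at least $c'd^{1/8}$, except with probability $\exp(-c'd^{1/8})$, for a constant $c'>0$. The exceptional part of $\mathcal A_0$ thus has $\bP$-probability at most $\exp(\theta-c'd^{1/8})$. On the rest of $\mathcal A_0\cap\mathcal A_j$, the formula for $f$ gives
\begin{equation}\label{drop}
0<\bP(Y|Z,U^{(j)})\le\exp(2\theta-c'd^{1/8})\,\bP(Y|Z,U).
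\end{equation}

If $x,x'\in\Xs$ have different rows, then $W_x(\supp W_{x'})<1$ by hypothesis. By continuity there is $s>0$ such that
\[
\sum_{y\in\supp W_{x'}}W(y|x)^{1+s}\,W(y|x')^{-s}\le1\qquad\text{for all }x,x'\in\Xs .
\]
For arbitrary inputs this sum is at most some $K_0\ge1$, and for equal inputs it is $1$. Summing over the outputs from the last slot backwards, we find for all $z,u,u'$ that
\[
\sum_{y:\,\bP(y|z,u')>0}\bP(y|z,u)\left(\frac{\bP(y|z,u)}{\bP(y|z,u')}\right)^{s}K_0^{-e(z,u,y)-e(z,u',y)}\le1 .
\]
Given $(Z,U)$, the word $U^{(j)}$ is independent of $Y$. Markov's inequality therefore bounds the $\bP$-probability that $\mathcal A_0\cap\mathcal A_j$ and (\ref{drop}) both occur by $K_0^{2\log^2d}\exp(2s\theta-sc'd^{1/8})$. Summing over $j$ and adding $\bP(\mathcal R_0)$ gives $\bP(\mathcal A)=o(1)$.

\textit{Step 4: Averaging.} As for any log likelihood ratio, $\bP(f<-\theta)\le e^{-\theta}$ and the negative part of $f$ has mean at most $1$. Hence
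\begin{equation}\label{phib}
\Phi_b\ge\theta\,\big(\bP(\mathcal E_b)-o(1)\big)-1 .
\end{equation}
An inactive letter has $\iota(\cdot,\hat u)\le0$. By Lemma \ref{account}, the average of $\E k/d$ over $b$ is therefore at least $2c_0$ when $d$ and $B$ are large. So the average of $\bP(k\ge c_0d)$ is at least $c_0$.

Since $\Pr(X_t\notin\Xs)\le K\nu_t$, the same lemma shows that the average of $\E e$ is $O(\log d)$. Thus the average of $\bP(\mathcal E_b)$ is at least $c_0-o(1)$. Now (\ref{local}) and (\ref{phib}) give
\[
2N\varepsilon_N\ge\sum_{b=1}^B\Phi_b\ge\tfrac12Bc_0\theta
\]
for large $d$. Letting $B\to\infty$ proves the theorem.
\end{proof}

\begin{corollary}\label{dichotomy}
Assume (\ref{regime}), and suppose that some capacity achieving input law has support $\Xs$, as is true for binary-input and for symmetric channels. Then $\Delta(d)=O(1/d)$ if and only if some input in $\Xs$ dominates another. Otherwise $\Delta(d)=\Theta(\log d/d)$.
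\end{corollary}
\begin{proof}
Combine Theorems \ref{thmupper} and \ref{thmlog}.
\end{proof}

\section{Bernoulli Source and Binary Symmetric Channel: The Exact Order}\label{binary}
Let the source be Bernoulli$(p)$, the channel binary symmetric with crossover probability $\delta$, and the loss Hamming. Write $H_2$ for the binary entropy. By symmetry we may take $p\le1/2$. If $p=1/2$, uncoded transmission is optimal and $\Delta(d)=0$.

\begin{theorem}\label{thmbinary}
Let $0<p<1/2$ and $0<\delta<1/2$, with $H_2(p)>\log2-H_2(\delta)$. There are $c,K>0$, depending only on $p$ and $\delta$, such that
\[
\frac cd\le D(d)-D(\infty)\le\frac Kd\qquad\text{for all }d\ge1.
\]
\end{theorem}

The upper bound follows from Theorem \ref{thmupper}. For the lower bound, write $D=D(\infty)$. Since $H_2(D)=H_2(p)-\log2+H_2(\delta)$, we have $0<D<\min\{p,\delta\}$. Here $Q$ is the binary symmetric channel with crossover probability $D$. Put
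\[
\alpha=\log\frac{1-\delta}\delta,\qquad\beta=\log\frac{1-D}D,\qquad\gamma=\log\frac{1-p}p,
\]
so that $0<\alpha<\beta$ and $0<\gamma<\beta$.

The idea is as follows. In a nearly optimal code, the log odds of a source bit, given all the other bits, must walk from $-\gamma$ to $\pm\beta$ in steps of size $\alpha$. The last step succeeds with probability at most $1-\delta$, so each bit needs more than one attempt on average. But one slot can rarely serve as such an attempt for two bits, and there is only one slot per bit.

\begin{proof}[Proof of the lower bound]
Put $n=\lceil4/\delta\rceil d$. Fix a code, a horizon $N$ and a window $(s,s+n]\subseteq(0,N]$. We will show that
\begin{equation}\label{goal}
\kappa:=\sum_{i=s+1}^{s+n}\kappa_i\ge c .
\end{equation}
Summing over $\lfloor N/n\rfloor$ disjoint windows and using Lemma \ref{account} then gives the theorem. Throughout, $\eta>0$ is a sufficiently small constant depending only on $p$ and $\delta$.

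\textit{Step 1: A reference law.} Write $U=U^{s+n}$, and let $\bP$ be the law of $(U,Y^N)$. Let $\bQ$ have the same $(U^s,Y^N)$ marginal, with the remaining bits conditionally independent with laws $Q(\cdot|\hat U_i)$. Then $\KL(\bP\|\bQ)=\kappa$.

Put $T=s+n-d$. We consider the $n-d$ slots $t\in(s,T]$ and the $n-2d$ coordinates $i\in\cI=(s+d,T]$. Let $u^{\oplus i}$ be $u$ with bit $i$ flipped, and let $u_{-i}$ be $u$ without bit $i$. We refer to the pair $\{u,u^{\oplus i}\}$ as the \emph{edge} $(u,i)$. For every event $E$ determined by $Y^N$,
\begin{equation}\label{smooth}
\bQ(U=u^{\oplus i},E)\le e^\beta\,\bQ(U=u,E).
\end{equation}

Let $L_i(u,y^t)$ and $\theta_i(u,y^t)$ be the log odds of $U_i=1$ given $(u_{-i},y^t)$, under $\bP$ and $\bQ$ respectively. Put $M_i(u,y^t)=\bQ(\hat U_i=1|u_{-i},y^t)$. Then
\begin{equation}\label{theta}
\frac{1}{1+e^{-\theta_i}}=D+(1-2D)M_i .
\end{equation}
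So $|\theta_i|\le\beta$, with equality at time $t=i$, when $\hat U_i$ is determined. By (\ref{smooth}), flipping a bit of $\cI$ other than $i$ changes each of $M_i$ and $1-M_i$ by a factor of at most $e^{2\beta}$.

The inputs up to time $T$ are functions of $U$ and earlier outputs, and those up to time $s$ do not involve $U_i$. Hence
\begin{equation}\label{walk}
L_i(u,y^s)=-\gamma,\qquad L_i(u,y^t)-L_i(u,y^{t-1})=\alpha(2y_t-1)\,\partial_ix_t(u).
\end{equation}
Here $\partial_ix_t(u)\in\{-1,0,1\}$ is the input $x_t(u,y^{t-1})$ with $u_i=1$ minus the same input with $u_i=0$.

\textit{Step 2: Good points.} Given $y^{t-1}$, call $u$ \emph{good at $t$} if
\[
\left|\log\frac{\bP(u,y^{t'-1},y)}{\bQ(u,y^{t'-1},y)}\right|\le\eta\qquad\text{for all }t'\in(s,t]\text{ and both values }y\text{ of }Y_{t'}.
\]
In that case each value of $Y_t$ has $\bQ$-probability at least $\delta e^{-2\eta}\ge\delta/2$ given $(u,y^{t-1})$. An edge is good at $t$ if both of its ends are. On such an edge, $|L_i-\theta_i|\le2\eta$ at time $t$, for both values of $y_t$.

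Let $\mathsf b=\bQ(U\text{ is not good at }T)$. By (\ref{smooth}),
\begin{equation}\label{edge}
\bQ\big((U,i)\text{ is not good at }T\big)\le(1+e^\beta)\,\mathsf b .
\end{equation}
We claim that
\begin{equation}\label{bsmall}
\mathsf b\le K\sqrt\kappa .
\end{equation}
Let $\mathsf v\le\sqrt{\kappa/2}$ be the total variation distance between $\bP$ and $\bQ$. Consider the first $t\in(s,T]$ at which $|\log(\bP/\bQ)(U,Y^t)|>\eta$. Separating the two signs shows that such a $t$ exists with $\bP$-probability at most $2\mathsf v/(1-e^{-\eta})$. At the first slot where $U$ is not good, an offending output occurs with $\bP$-probability at least $\delta$. Thus $\mathsf b\le\mathsf v+2\mathsf v/(\delta(1-e^{-\eta}))$, which gives (\ref{bsmall}).

It remains to bound $\mathsf b$ from below. From now on, probabilities and expectations refer to $\bQ$.

\textit{Step 3: Each bit needs more than one critical slot.} Given $y^{t-1}$, call the edge $(u,i)$ \emph{critical at $t$} if it is good at $t$, $\partial_ix_t(u)\ne0$, and some value of $y_t$ gives $|L_i(u,y^t)|\ge\beta-2\eta$. Call that value \emph{terminal}.

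The two possible values of $L_i(u,y^t)$ differ by $2\alpha$ and lie in $[-\beta-2\eta,\beta+2\eta]$. So, up to a common sign, they are within $2\eta$ of $\beta$ and of $\beta-2\alpha$. Since $|\beta-2\alpha|<\beta-4\eta$, only one value of $y_t$ is terminal. Its conditional probability is at most $1-\delta/2$.

If $(U,i)$ is good at $T$, then $|L_i|\ge\beta-2\eta$ at time $i$, whereas $|L_i|=\gamma<\beta-2\eta$ at time $s$. At the first time $|L_i|\ge\beta-2\eta$, the edge is critical and the output is terminal. By (\ref{edge}),
\[
(1-\delta/2)\sum_t\bQ\big((U,i)\text{ is critical at }t\big)\ge1-(1+e^\beta)\mathsf b.
\]
Let $\deg_t(u)$ be the number of $i\in\cI$ for which $(u,i)$ is critical at $t$. Our choice of $n$ ensures that $n-2d\ge(1-\delta/2)n$. Therefore
\begin{equation}\label{demand}
\sum_t\E\deg_t(U)\ge n\big(1-(1+e^\beta)\mathsf b\big).
\end{equation}

\textit{Step 4: Two critical edges force a defect.} Fix $t$ and $y^{t-1}$, and omit $y^{t-1}$ from the notation. Suppose that $(u,i)$ and $(u,j)$ are critical, with $i\ne j$, and put $v=u^{\oplus i}$. Let $y$ be the terminal output for $(u,j)$ and $\bar y$ the other output. Assume that $L_j(u,y)>0$; the opposite case is symmetric, with $M_j$ in place of $1-M_j$. Then
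\[
\theta_j(u,y)\ge\beta-4\eta,\qquad \theta_j(u,\bar y)\le\beta-2\alpha+4\eta\le\beta-\alpha.
\]
By (\ref{theta}), $1-M_j(u,y)\le\eta/(1-2D)$ and $1-M_j(u,\bar y)\ge c_1$, where $c_1>0$ does not depend on $\eta$. Flipping bit $i$ changes these quantities by factors of at most $e^{2\beta}$. For small $\eta$ we get
\begin{equation}\label{jump}
M_j(v,y)-M_j(v,\bar y)\ge c_2:=\tfrac12e^{-2\beta}c_1 ,
\end{equation}
and hence $\theta_j(v,y)-\theta_j(v,\bar y)\ge4(1-2D)c_2>4\eta$.

If $(v,j)$ were good at $t$, it would follow that $L_j(v,y)>L_j(v,\bar y)$. By (\ref{walk}) we would have $\partial_jx_t(v)=\partial_jx_t(u)$, that is,
\[
x_t(v^{\oplus j})=x_t(v)+x_t(u^{\oplus j})-x_t(u).
\]
But $x_t(v)=x_t(u^{\oplus j})=1-x_t(u)$, so the right side is $2$ or $-1$. This is impossible.

Call the pair $(v,j)$ \emph{defective at $t$} if $v$ is good at $t$, the edge $(v,j)$ is not, and the two possible values of $M_j(v,y^t)$ differ by at least $c_2$. Let $\operatorname{def}_t(v)$ be the number of such $j\in\cI$. We have shown that
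\begin{equation}\label{defect}
\operatorname{def}_t(v)\ge\deg_t(u)-1\qquad\text{whenever the edge }\{u,v\}\text{ is critical at }t.
\end{equation}

\textit{Step 5: Defects are rare.} Fix $j\in\cI$. The process $M_t=M_j(U,Y^t)$ is a $[0,1]$-valued martingale for the filtration generated by $(U_{-j},Y^t)$. Let $\tau$ be the first slot at which $(U,j)$ is not good. The event $\{\tau\le t\}$ is determined by $(U_{-j},Y^{t-1})$.

If $(U,j)$ is defective at $t$, then $\tau\le t$. Moreover, given $(U,Y^{t-1})$, we then have $|M_t-M_{t-1}|\ge c_2/2$ with probability at least $\delta/2$. By orthogonality of martingale increments,
\begin{align*}
\frac{\delta c_2^2}8\sum_t\bQ\big((U,j)\text{ is defective at }t\big)
&\le\sum_t\E\big[(M_t-M_{t-1})^2;\,\tau\le t\big]\\
&=\E\big[(M_T-M_{\tau-1})^2;\,\tau\le T\big]\le\bQ(\tau\le T).
\end{align*}
Summing over $j$ and using (\ref{edge}) gives
\begin{equation}\label{rare}
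\sum_t\E\operatorname{def}_t(U)\le Kn\mathsf b .
\end{equation}

\textit{Step 6: Counting.} Fix $t$ and $y^{t-1}$, and consider the graph of critical edges. Assign each edge that has an end of degree at least two to its end of smaller degree, breaking ties arbitrarily. If an edge $\{u,v\}$ is assigned to $v$, then (\ref{defect}) gives
\[
\operatorname{def}_t(v)\ge\deg_t(u)-1\ge\tfrac12\deg_t(v).
\]
So each vertex $v$ is assigned at most $2\operatorname{def}_t(v)$ edges. By (\ref{smooth}), the two ends of an edge assigned to $v$ have total probability at most $1+e^\beta$ times that of $v$. The vertices of degree one contribute at most $1$ to the mean degree. Hence
\[
\E\deg_t(U)\le1+2(1+e^\beta)\,\E\operatorname{def}_t(U).
\]
Sum over the $n-d$ slots, and compare with (\ref{demand}) and (\ref{rare}):
\[
n\big(1-(1+e^\beta)\mathsf b\big)\le n-d+Kn\mathsf b .
\]
Thus $\mathsf b\ge cd/n$, which is a positive constant. Together with (\ref{bsmall}), this proves (\ref{goal}).
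\end{proof}

\begin{note}
In this example no finite lookahead attains the Shannon limit, and the least lookahead that comes within $\epsilon$ of it is of order $1/\epsilon$. Over a binary erasure channel of the same capacity, it is of order $\epsilon^{-1}\log(1/\epsilon)$, by Corollary \ref{dichotomy}.
\end{note}

\section{Summary of the Results}\label{summary}
The table lists the bounds obtained in the regime (\ref{regime}). In the first three rows the source and the distortion function are arbitrary.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{8.6cm}|c|c|}
\hline
Setting & $D(d)-D(\infty)$ & Theorems\\ \hline\hline
Any channel & $O(\log d/d)$ & \ref{thmupper}\\ \hline
An input in the support of a capacity achieving law dominates an input in $\Xs$ (positive channels, the Z-channel) & $O(1/d)$ & \ref{thmupper}\\ \hline
No domination within $\Xs$ (erasure and noiseless channels) & $\Theta(\log d/d)$ & \ref{thmupper}, \ref{thmlog}\\ \hline
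Bernoulli$(p)$ source, $p\ne1/2$, binary symmetric channel, Hamming loss & $\Theta(1/d)$ & \ref{thmbinary}\\ \hline
\end{tabular}
\end{center}

\section{Conclusion}\label{conclusion}
We have found the order at which the optimal distortion of \cite{AW} approaches the Shannon limit for the binary example of that paper, throughout the lossy regime, and for all sources over channels without domination. The capacity alone does not determine this order. With feedback, channel noise of the right kind removes the logarithmic redundancy of lossy compression.

Several questions remain open. We have not determined the leading constants. For channels with domination, we proved a matching lower bound only in the binary example, and the matched pairs of \cite{GRV} show that a general lower bound needs a further hypothesis. We also leave undecided whether the logarithm is needed when domination occurs within $\Xs$, but only by inputs that no capacity achieving law uses. Finally, the lower bounds remain valid without feedback, but the upper bounds rely on it.

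\appendices
\section{Proof of Lemma \ref{description}}\label{appA}
A block is irregular with probability at most $e^{-cn}$. Every stage has $r\ge cn^{1/4}$, and in each round at least $r-1$ slots have input $x$, under which $\rho$ has mean one. By Hoeffding's inequality, some round has $\bar\rho_s<1/2$ with probability at most $n\exp(-cn^{1/4})$.

Fix a regular $u$. By the Berry--Esseen theorem, for large $n$, the interval $\mu(u)+A\sqrt n+[0,\sqrt n]$ contains $\iota(u,\cdot)$ with $V^n(\cdot|u)$-probability at least a positive constant depending on $\bar A$. In stage $k$ it is covered by $O(2^k)$ windows, all of which belong to admissible levels. So the selected window satisfies
\begin{equation}\label{window}
V^n\big(h-w<\iota(u,\cdot)\le h\,\big|\,u\big)\ge c_{\bar A}2^{-k}.
\end{equation}

\textit{A stage locks with probability at least $1-2^{-12}$.} Condition on reaching stage $k$. The encoder sends only $x$ until it locks. We may therefore compute the probability of no lock as if all outputs of the stage were i.i.d.\ $W_x$, independent of the codebook. Then $\rho$ has mean $1$ and $\rho\log\rho$ has mean $\vartheta$.

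By Hoeffding's inequality, with probability $1-o(1)$, every round has
\[
\bar\rho_s\ge\frac12,\qquad \frac{\sum_l\rho_{s,l}\log\rho_{s,l}}{\sum_l\rho_{s,l}}\ge\frac34\vartheta .
\]
The last ratio is the mean of the $s$th increment of $G$ under $\pi$. These increments are independent and bounded under $\pi$. So Chebyshev's inequality gives $\pi(G_r\ge w)\ge1/2$ for large $n$.

Next put $\xi_s=\bar\rho_s-1$. These variables are independent and centered, and $\sum_s\E\xi_s^2=\operatorname{Var}\rho$. For $\xi\ge-1/2$ we have $\log(1+\xi)\ge\xi-\xi^2$. Apply Kolmogorov's inequality to the partial sums of $\xi_s$, and Markov's inequality to $\sum_s\xi_s^2$. We obtain a constant $c_3>0$ such that, with probability at least $1-2^{-13}$,
\begin{equation}\label{nice}
\min_{0\le s\le r}z_s\ge c_3,\qquad\pi(G_r\ge w)\ge\tfrac12 .
\end{equation}

Fix outputs satisfying (\ref{nice}), and a number $\phi\in[0,w)$. Consider the prefixes $(a_1,\dots,a_s)$ at which $G$ first reaches $\phi$. Each has $G_s\le\phi+\log\rho_{\max}$, so its probability under the uniform law on labels is
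\[
r^{-s}=\pi(a_1,\dots,a_s)\,z_s\,e^{-G_s}\ge\pi(a_1,\dots,a_s)\,\frac{c_3e^{-\phi}}{\rho_{\max}}.
\]
These prefixes have total $\pi$-probability at least $1/2$. Hence the fraction of labels with $\max_sG_s(a)\ge\phi$ is at least $c_3e^{-\phi}/(2\rho_{\max})$.

Apply this with $\phi=h-\iota(u,\hat u)$. Given the outputs, the expected number of candidates that satisfy (\ref{lock}) for some $s$ is at least
\[
Mr^r\sum_{\hat u:\ h-w<\iota(u,\hat u)\le h}q^n(\hat u)\,\frac{c_3e^{\iota(u,\hat u)-h}}{2\rho_{\max}}\ \ge\ \frac{c_3c_{\bar A}e^{B_0}}{2\rho_{\max}},
\]
where we used $q^ne^\iota=V^n$ and (\ref{window}). The words are independent. The probability that none of them qualifies is thus at most $\exp(-c_3c_{\bar A}e^{B_0}/(2\rho_{\max}))$, which is below $2^{-13}$ for large $B_0$. This proves the claim.

Consequently stage $k$ is reached with probability at most $2^{-12(k-1)}$, and all stages pass without a lock with probability at most $n^{-3}$.

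\textit{The length.} Suppose that the procedure does not fail, and locks after round $s$ of stage $k$. Put
\[
\Xi_0=\log\big(3\cdot2^k(1+|h-nC|/w)^2\big)+k\log2+B_0 .
\]
Since $e^hr^{-r}\ge1$, (\ref{length}) gives
\begin{equation}\label{ell}
0\le\ell-\big(\Xi_0+h-G_r(a)+\log z_r\big)\le\log2 .
\end{equation}
Adding $F=G_r(a)-G_s(a)$ and using (\ref{lock}), we obtain (\ref{cost}) with $\Xi=\Xi_0+\log2+z_r$. Set $\Xi=0$ if the procedure fails.

By the choice of $h$,
\[
\Xi_0\le K_{\bar A}\big(k+|\mu(U)-nC|/\sqrt n\big),
\]
and the right side has bounded mean. In the actual procedure, at most one slot of a round has input $x'$, and this slot is chosen before the round. So the conditional mean of $\bar\rho_s$ is at most $1+\rho_{\max}/r$. Given that a stage is reached, its $z_r$ therefore has mean at most $e^{\rho_{\max}}$. Summing over the stages shows that $\E\,\Xi=O(1)$.

For (\ref{steer}), note that all values of $\rho$ along the chosen label are positive. This holds before the lock by (\ref{lock}), and after it because the input is $x'$. Hence $G_s(a)$ and $G_r(a)$ are $O(r)$. So is $\log z_r$, because $1/2\le\bar\rho_s\le\rho_{\max}$. Also $|h-\mu(U)-A\sqrt n|\le\sqrt n+w$. None of these bounds involves $\bar A$. Finally $\Xi_0=O(\log n)$, which is at most $\sqrt n$ for large $n$. Thus (\ref{ell}) gives (\ref{steer}).

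\textit{An arbitrary channel.} Use one stage, no labels, $w=1$ and $M=\lceil ne^h\rceil$. Give a message the length $\log(3(1+|h-nC|)^2)+\log M$, and let the encoder take any candidate. The selected window has $V^n(\cdot|u)$-probability at least $c_{\bar A}/\sqrt n$. Each word is then a candidate with probability at least $c_{\bar A}e^{-h}/\sqrt n$, so there is no candidate with probability at most $\exp(-c_{\bar A}\sqrt n)$. Since $\ell=h+O(\log n)$ and $h-1<\iota\le h$, both (\ref{cost}) and (\ref{steer}) follow, with $\Xi=O(\log n)$. \qed

\section{Proof of Lemma \ref{timing}}\label{appB}
By the choice of $\epsilon_0$, a session has too few special slots with probability at most $e^{-cn}$. Block $b+1$ and its source codebooks are independent of everything that happens before they are first used, including $A_{b+1}$. Lemmas \ref{description} and \ref{session} thus show that B1 or B2 occurs with probability $O(n^{-2})$. It remains to treat B3.

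Let $\mu_b$ be the value of $\mu$ on block $b$, and put $\mu_0=nC$ and $A_0=0$. By Azuma's inequality and a union bound, with probability $1-O(1/n)$,
\begin{align*}
|\J(s,t)-C(t-s)|&\le\frac{t-s}{\sqrt n}+\sqrt n\log^2n&&\text{for all }0\le s\le N,\ t>s,\\
\Big|\sum_{l=b'}^{b-1}(\mu_l-nC)\Big|&\le(b-b')\sqrt n+\sqrt n\log^2n&&\text{for all }0\le b'<b\le n+1 .
\end{align*}
We show that B3 does not occur on this event.

Suppose that sessions $0,\dots,b-1$ have ended with no earlier breakdown. By (\ref{steer}) and (\ref{sessioneq}), each $l<b$ satisfies
\[
|\J(t_l,t_{l+1})-\mu_l-A_l\sqrt n|\le(2K_1+1)\sqrt n .
\]
Sum over $b'\le l<b$ and apply the two concentration bounds. They first give $t_b-t_{b'}\le2(b-b')n$ for large $n$. With $E_l=t_l-ln$ and $\bar A=2K_1+4$, they then give
\begin{equation}\label{drift}
\Big|C(E_b-E_{b'})-\sqrt n\sum_{l=b'}^{b-1}A_l\Big|\le\bar A(b-b')\sqrt n+2\sqrt n\log^2n .
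\end{equation}

If $E_b>0$, let $b'<b$ be the last index with $E_{b'}\le0$. It exists because $E_0=0$. By the steering rule, $A_l=-\bar A$ for $b'+2\le l<b$. So (\ref{drift}) gives
\[
CE_b\le4\bar A\sqrt n+2\sqrt n\log^2n.
\]
If $E_b<0$, the same argument applies with the last index at which $E_{b'}\ge0$. Hence $|E_b|=O(\sqrt n\log^2n)$, which is less than $n/2$ for large $n$. \qed

\end{document}
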